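\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\bs}{b^\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\lambda_{\rm in}}
\newcommand{\lout}{\lambda_{\rm out}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title{Fast convergence of empirical barycenters without tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Gouic, Paris, Rigollet and Stromme proved that, in a geodesic space of nonnegative curvature, empirical barycenters converge at a dimension-free rate $1/n$ when the geodesics from the barycenter to the data extend far enough in both directions. We give a short proof of this theorem, with the same hypotheses and the constant that their argument yields. Its only geometric inputs are the triangle inequality and the inequality that defines nonnegative curvature. We also show, by an example on a flat cone, that the bound is optimal up to a numerical factor.
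\end{abstract}

\section{Introduction}

The average of $n$ independent copies of a centered random vector $X$ in a Hilbert space satisfies
\begin{equation}\label{eq:hilbert}
\E|\bar X|^2=\frac1{n^2}\sum_{i,j}\E\ip{X_i}{X_j}=\frac{\E|X|^2}{n},
\end{equation}
because the terms with $i\ne j$ vanish. Le Gouic, Paris, Rigollet and Stromme \cite{LPRS} obtained a bound of this order in curved spaces by locating a Hilbert space inside a tangent cone and applying \eqref{eq:hilbert} there. In this paper we expand the square in the curved space itself. We do so at a small scale $\eps$, where the main term has order $\eps^2$ and the errors caused by curvature have order $\eps^3$.

\subsection{Barycenters}

Let $(S,d)$ be a separable metric space and let $\mathcal P_2(S)$ denote its Borel probability measures with finite second moment. Given $P\in\mathcal P_2(S)$ and independent random points $X,X_1,\dots,X_n$ with law $P$, put
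\[
F(z)=\E\, d^2(X,z),\qquad F_n(z)=\frac1n\sum_{i=1}^n d^2(X_i,z).
\]
A minimizer $\bs$ of $F$ is a \emph{barycenter} of $P$, the value $\sigma^2=F(\bs)$ is the \emph{variance}, and a minimizer $b_n$ of $F_n$ is an \emph{empirical barycenter}. As in \cite{LPRS}, these minimizers are assumed to exist.

Ahidar-Coutrix, Le Gouic and Paris \cite{ALP} connected the growth of $F$ around $\bs$ with the extendibility of geodesics, and derived rates that depend on the metric entropy of $S$. That dependence was removed in \cite{LPRS}; see \cite[Chapter~8]{CNR} for a textbook account. More recent dimension-free bounds \cite{BS,BBS,Sch} assume an upper bound on the curvature, which is not available here.

The proof in \cite{LPRS} draws on a good deal of structure theory. It uses the nonnegative curvature of the ultratangent cone and the Hilbert structure of the linear part of the tangent cone \cite{AKP}, the Lang--Schroeder inequality \cite{LS}, and the theorem that the logarithm at a barycenter sends the data into that linear part \cite{Yok,LeG}. From these it derives a variance equality involving a \emph{hugging function}, which it then bounds below with the variance inequality of \cite{ALP}. These tools also give results under other curvature bounds, which we do not revisit.

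\subsection{Overview of main results}

Let $\lin,\lout>0$. A geodesic defined on $[0,1]$ is \emph{$(\lin,\lout)$-extendible} if it is the restriction of a geodesic defined on $[-\lin,1+\lout]$. Geodesics are always minimizing and have constant speed. Set
\begin{equation}\label{eq:k}
k=\frac{\lout}{1+\lout}-\frac1{\lin},\qquad\text{so that}\qquad 1-k=\frac1{\lin}+\frac1{1+\lout}.
\end{equation}

\begin{thm}[\cite{LPRS}]\label{thm:main}
Let $(S,d)$ be a separable geodesic space of nonnegative curvature and let $\bs$ be a barycenter of $P\in\mathcal P_2(S)$. Suppose that $\bs$ is joined to each $x\in\supp(P)$ by a $(\lin,\lout)$-extendible geodesic, and that $k>0$. Then $\bs$ is the only barycenter of $P$, and for every $n\ge1$ and every empirical barycenter $b_n$,
\[
\E\, d^2(b_n,\bs)\le\frac{4\sigma^2}{k^2n}.
\]
\end{thm}

The exponent of $k$ needs a comment. The informal statement \cite[Theorem~1]{LPRS} displays $4\sigma^2/(kn)$, whereas Theorems~10 and~14 there, from which it is deduced, give $4\sigma^2/(k^2n)$. (We refer to the arXiv version throughout.) The square is necessary: by the next result, the bound $4\sigma^2/(kn)$ is false whenever $0<k<1/480$.

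\begin{thm}\label{thm:sharp}
Let $\lin,\lout>0$ be such that $0<k<1/2$. For every sufficiently large $n$, there exist a two-dimensional flat cone $S$ and a measure $P$ with three atoms that satisfy the hypotheses of Theorem~\ref{thm:main}, and for which every empirical barycenter obeys
\[
\E\, d^2(b_n,\bs)\ge\frac{\sigma^2}{120\,k^2n}.
\]
\end{thm}

Our proof of Theorem~\ref{thm:main} uses no angles, tangent cones or logarithms, and none of the results listed above. We continue the geodesic from $X_i$ to $\bs$ slightly past $\bs$, to a point $Z_i$ that plays the role of $-\eps X_i$. We then average the $Z_i$ along $n-1$ successive geodesics and repeat the computation \eqref{eq:hilbert} for the resulting point.

Several of the ideas have earlier sources. Inequality \eqref{eq:hug} is a finite-difference form of the hugging bound \cite[Theorem~14]{LPRS}, and the plan of playing it against the minimality of $b_n$ comes from that paper. Our average is Sturm's inductive mean \cite{Stu}. Lemma~\ref{lem:average} is a counterpart, inside $S$, of Lang and Schroeder's subadditivity lemma for tangent cones (\cite[Lemma~A.4]{LS}, restated in \cite{LeG}). The simplification comes from the observation that one elementary estimate, Lemma~\ref{lem:linear}, yields both the hugging bound and the averaging lemma.

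Theorem~\ref{thm:main} is proved in Sections~\ref{sec:geometry} and~\ref{sec:main}. Section~\ref{sec:example} proves Theorem~\ref{thm:sharp} and plays no part in that proof.

\section{Geometry and barycenters}\label{sec:geometry}

In this section and the next, the hypotheses of Theorem~\ref{thm:main} are in force.

\subsection{Preliminaries}

Nonnegative curvature means that, if $m$ is the point at time $\theta\in[0,1]$ on a geodesic $[0,1]\to S$ from $u$ to $v$, then
\begin{equation}\label{eq:curv}
d^2(m,z)\ge(1-\theta)\,d^2(u,z)+\theta\, d^2(v,z)-\theta(1-\theta)\,d^2(u,v)\qquad\text{for all }z\in S.
\end{equation}
For $x,y\in S$ we abbreviate
\[
|x|=d(\bs,x),\qquad \ip xy=\tfrac12\bigl(|x|^2+|y|^2-d^2(x,y)\bigr).
\]
The bracket is just a combination of three squared distances. It is symmetric and continuous, $\ip xx=|x|^2$, and $|\ip xy|\le|x||y|$ by the triangle inequality. Moreover,
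\begin{equation}\label{eq:expand}
d^2(x,z)-d^2(x,\bs)=|z|^2-2\ip xz .
\end{equation}
We use \eqref{eq:curv} in two forms.

\begin{lem}\label{lem:curv}
\leavevmode
\begin{enumerate}
\item[\rm(1)] Let $\gamma:I\to S$ be a geodesic with $0\in I$ and $\gamma(0)=\bs$, and let $z\in S$. Then $t\mapsto\ip{\gamma(t)}z/t$ is nondecreasing on $I\setminus\{0\}$.
\item[\rm(2)] For $u,v,m,\theta$ as in \eqref{eq:curv}, the function $z\mapsto\ip mz-(1-\theta)\ip uz-\theta\ip vz$ attains its maximum over $S$ at $z=v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\gamma$ has speed $c$, then $|\gamma(t)|^2=c^2t^2$, and \eqref{eq:curv} says that $d^2(\gamma(t),z)-c^2t^2$ is concave in $t$. So $t\mapsto\ip{\gamma(t)}z$ is convex, and it vanishes at $0$.

(2) Up to an additive constant, the function is $-\frac12[d^2(m,z)-(1-\theta)d^2(u,z)-\theta d^2(v,z)]$. The claim follows because \eqref{eq:curv} is an equality at $z=v$.
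\end{proof}

\subsection{Extendible geodesics}

For each $x\in\supp(P)$, fix a geodesic $\gamma_x:[-\lin,1+\lout]\to S$ with $\gamma_x(0)=\bs$ and $\gamma_x(1)=x$. Along such a geodesic the bracket is almost linear.

\begin{lem}\label{lem:linear}
For $x\in\supp(P)$, $z\in S$, and nonzero $s\le t$ in $[-\lin,1+\lout]$,
\[
0\le\frac{\ip{\gamma_x(t)}z}{t}-\frac{\ip{\gamma_x(s)}z}{s}\le\frac{1-k}2\,|z|^2 .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:curv}(1), the difference is nonnegative and is largest for $s=-\alpha$ and $t=\beta$, where $\alpha=\lin$ and $\beta=1+\lout$. With $u=\gamma_x(-\alpha)$ and $v=\gamma_x(\beta)$, twice this largest value is
\[
\Bigl(\frac1\alpha+\frac1\beta\Bigr)|z|^2+(\alpha+\beta)|x|^2-\frac{d^2(u,z)}\alpha-\frac{d^2(v,z)}\beta .
\]
The first term equals $(1-k)|z|^2$. The rest is nonpositive, since the Cauchy--Schwarz and triangle inequalities give
\[
\frac{d^2(u,z)}\alpha+\frac{d^2(v,z)}\beta\ge\frac{(d(u,z)+d(v,z))^2}{\alpha+\beta}\ge\frac{d^2(u,v)}{\alpha+\beta}=(\alpha+\beta)|x|^2.\qedhere
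\]
\end{proof}

From now on, $0<\eps\le1/2$. As $k>0$ forces $\lin>1$, the points $\gamma_x(-\eps)$ and $\gamma_x(-2\eps)$ are defined. The case $s=-\eps$, $t=1$ of the lemma reads
\begin{equation}\label{eq:reflect}
0\le\ip{\gamma_x(-\eps)}z+\eps\ip xz\le\frac{\eps(1-k)}2\,|z|^2 .
\end{equation}

\begin{rem}[Measurability]
The map $x\mapsto\gamma_x(-\eps)$ is continuous on $\supp(P)$. Indeed, the left inequality in \eqref{eq:reflect} gives
\[
d^2(\gamma_x(-\eps),\gamma_y(-\eps))\le\eps^2|x|^2+\eps^2|y|^2+2\eps\ip x{\gamma_y(-\eps)},
\]
and the right side tends to $0$ as $x\to y$, because $\ip y{\gamma_y(-\eps)}=-\eps|y|^2$. Since $S$ is separable, $\supp(P)$ has full measure. Hence
\[
Z=\gamma_X(-\eps),\qquad Z_i=\gamma_{X_i}(-\eps)
\]
are well-defined random points, and $\E|Z|^2=\eps^2\sigma^2$.
\end{rem}

\subsection{Averaging near the barycenter}

The next lemma provides a point of $S$ that acts as the average of $Z_1,\dots,Z_n$. It holds for each fixed sample in $\supp(P)$.

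\begin{lem}\label{lem:average}
Let $R=\sum_{i=1}^n|X_i|$ and $\eta=n\eps^3R^2$. There is a point $q\in S$ such that
\begin{equation}\label{eq:average}
\ip qz\le\frac1n\sum_{i=1}^n\ip{Z_i}z+\eta\qquad\text{for all }z\in S.
\end{equation}
\end{lem}

\begin{proof}
Let $q_1=Z_1$ and, for $2\le j\le n$, let $q_j$ be the point at time $1/j$ on a geodesic $[0,1]\to S$ from $q_{j-1}$ to $Z_j$. By the triangle inequality,
\[
2|q_j|\le|q_{j-1}|+|Z_j|+d(q_{j-1},Z_j)\le2|q_{j-1}|+2|Z_j|,
\]
so all the points $q_j$ and $Z_j$ lie within $\eps R$ of $\bs$. Fix $j\ge2$ and put
\[
D_j(z)=\ip{q_j}z-\frac{j-1}j\ip{q_{j-1}}z-\frac1j\ip{Z_j}z .
\]
By Lemma~\ref{lem:curv}(2), $D_j$ is maximal at $Z_j$. We compare this maximum with the value at $Z_j'=\gamma_{X_j}(-2\eps)$. Lemma~\ref{lem:linear} with $s=-2\eps$ and $t=-\eps$ gives
\[
0\le\ip{w}{Z_j'}-2\ip{w}{Z_j}\le\eps|w|^2\qquad\text{for all }w\in S.
\]
Using the lower bound for $w=q_j$ and the upper bound for $w=q_{j-1}$ and $w=Z_j$, we get
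\[
2D_j(Z_j)-\eps^3R^2\le D_j(Z_j')\le D_j(Z_j).
\]
Therefore $D_j(z)\le D_j(Z_j)\le\eps^3R^2$ for all $z$. Telescoping,
\[
n\ip{q_n}z-\sum_{i=1}^n\ip{Z_i}z=\sum_{j=2}^njD_j(z)\le n^2\eps^3R^2,
\]
so $q=q_n$ has the required property.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Hugging and uniqueness}

By \eqref{eq:expand}, the right inequality in \eqref{eq:reflect} can be written as
\begin{equation}\label{eq:hug}
d^2(x,z)-d^2(x,\bs)\ge k|z|^2+\frac2\eps\ip{\gamma_x(-\eps)}z .
\end{equation}
The minimality of $\bs$ enters only through the usual first-order condition, which here takes the form
\begin{equation}\label{eq:first}
\E\ip Zz\ge0\qquad\text{for all }z\in S.
\end{equation}
To prove it, let $\gamma:[0,1]\to S$ be a geodesic from $\bs$ to $z$ and let $s>0$ be small. By \eqref{eq:expand}, the inequality $F(\gamma(s))\ge F(\bs)$ means that $\E\ip X{\gamma(s)}\le s^2|z|^2/2$. Lemma~\ref{lem:curv}(1) and the left inequality in \eqref{eq:reflect} then give
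\[
\E\ip Zz\ge\frac1s\,\E\ip Z{\gamma(s)}\ge-\frac\eps s\,\E\ip X{\gamma(s)}\ge-\frac{\eps s}2|z|^2,
\]
and we let $s\to0$.

Integrating \eqref{eq:hug} and using \eqref{eq:first}, we obtain
\begin{equation}\label{eq:variance}
F(z)-F(\bs)\ge k\,d^2(z,\bs)\qquad\text{for all }z\in S.
\end{equation}
In particular, the barycenter is unique.

\subsection{The parametric rate}

Average \eqref{eq:hug} over the sample with $z=b_n$. Since $F_n(b_n)\le F_n(\bs)$, Lemma~\ref{lem:average} gives
\[
\eps k|b_n|^2\le-\frac2n\sum_{i}\ip{Z_i}{b_n}\le-2\ip q{b_n}+2\eta\le2|q||b_n|+2\eta .
\]
Multiply by $2\eps k$, and use $4\eps k|q||b_n|\le\eps^2k^2|b_n|^2+4|q|^2$ and $\eps k\le1$, to find
\[
\eps^2k^2|b_n|^2\le4|q|^2+4\eta .
\]
We now expand the square. Applying \eqref{eq:average} with $z=q$ and then with each $z=Z_i$,
\[
|q|^2\le\frac1n\sum_i\ip q{Z_i}+\eta\le\frac1{n^2}\sum_{i,j}\ip{Z_i}{Z_j}+2\eta .
\]
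Hence
\begin{equation}\label{eq:pathwise}
\eps^2k^2|b_n|^2\le\frac4{n^2}\sum_{i,j}\ip{Z_i}{Z_j}+12\eta .
\end{equation}
The point $q$ no longer appears, so it need not be chosen measurably.

It remains to take expectations. Each diagonal term has mean $\eps^2\sigma^2$, and $\E\eta\le n^3\eps^3\sigma^2$. For $i\ne j$, independence and \eqref{eq:first} give $\E\ip{X_i}{Z_j}\ge0$. By the right inequality in \eqref{eq:reflect},
\[
\E\ip{Z_i}{Z_j}\le-\eps\,\E\ip{X_i}{Z_j}+\frac\eps2\,\E|Z_j|^2\le\frac{\eps^3\sigma^2}2 .
\]
Dividing \eqref{eq:pathwise} by $\eps^2$, we conclude that
\[
k^2\,\E\,d^2(b_n,\bs)\le\frac{4\sigma^2}n+(2+12n^3)\,\sigma^2\eps .
\]
Letting $\eps\to0$ with $n$ fixed proves Theorem~\ref{thm:main}.\qed

\begin{rem}\label{rem:local}
The proof of \eqref{eq:variance} used only that $\bs$ is a \emph{local} minimizer of $F$. Thus a local minimizer that satisfies the extendibility hypothesis with $k>0$ is the barycenter.
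\end{rem}

\section{An example: the dependence on \texorpdfstring{$k$}{k}}\label{sec:example}

We prove Theorem~\ref{thm:sharp}. In the example, the geodesic from the barycenter to the heaviest atom passes very close to the tip of a nearly planar cone. A small fluctuation of the sample then pushes the empirical barycenter across the cut locus of that atom.

\subsection{Construction}

Write $\alpha=\lin$ and $\beta=1+\lout$, and consider
\[
\kappa(a)=\frac{1+2k+2k\alpha}{\alpha(1+a)+a}+\frac{1+2k-2k\beta}{\beta(1+a)-a},\qquad a\ge0.
\]
Since $0<k<1/2$, we have $\kappa(0)=(1+2k)(1-k)>1$. Fix $a\in(0,1]$ with $\kappa(a)>1$, and set
\[
h=\frac2{3\sqrt{k^3n}},\qquad\tau=\arctan h .
\]
We take $n$ large, so that $h$ is small; $a$, $\alpha$ and $\beta$ stay fixed.

Let $S$ be the planar sector $\{|\arg|\le\pi-\tau\}$ with its two boundary rays glued together. It is a flat cone of total angle $2\pi-2\tau<2\pi$, and therefore a complete geodesic space of nonnegative curvature \cite[Chapters~4 and~10]{BBI}. Distances are given by the law of cosines, with arguments taken modulo $2\pi-2\tau$. In Cartesian coordinates, let
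\[
x=(-1,h),\qquad y_\pm=\Bigl(\frac{1-k+a}k,\;3h\pm\frac2k\Bigr),\qquad
P=(1-k)\,\delta_x+\frac k2\,\delta_{y_+}+\frac k2\,\delta_{y_-}.
\]
The planar mean of these three weighted points is $p=(a,(1+2k)h)$. The point $x$ lies on the seam and is identified with $(-1,-h)$. For $w=(u,v)$ with $|v|<u$, and for $h\le 1$,
\begin{equation}\label{eq:dist}
d^2(x,w)=(u+1)^2+(|v|-h)^2,\qquad d(y_\pm,w)=\|y_\pm-w\|,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm.

\subsection{Verification of the hypotheses}

A planar segment through $p$ that misses the origin maps into $S$ by continuing the argument along it. Its image is a geodesic provided the segment subtends an angle of at most $\pi-\tau$ at the origin. We check this for the segments $p+t(y-p)$, $t\in[-\alpha,\beta]$, where $y$ is one of the atoms.

For $y=y_\pm$, the segment converges as $h\to0$ to a bounded segment on a non-horizontal line through $(a,0)$. The limiting angle is less than $\pi$, so the condition holds for small $h$. For $y=x$, the segment is $\bigl(a-t(1+a),\,h(1+2k-2kt)\bigr)$. It passes above the origin and subtends the angle
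\[
\pi-\arctan\frac{h(1+2k+2k\alpha)}{\alpha(1+a)+a}-\arctan\frac{h(1+2k-2k\beta)}{\beta(1+a)-a}=\pi-\kappa(a)h+O(h^3).
\]
Since $\kappa(a)>1$ and $\tau\le h$, this is less than $\pi-\tau$ for small $h$. So $p$ is joined to each atom by a $(\lin,\lout)$-extendible geodesic.

For small $h$, the open ball $B$ of radius $h$ about $p$ is a Euclidean disc inside $\{0<v<u\}$. By \eqref{eq:dist}, $F(w)=F(p)+\|w-p\|^2$ on $B$. Remark~\ref{rem:local} now shows that $\bs=p$. The variance is the planar one:
\begin{equation}\label{eq:sigma}
\sigma^2=\frac{(1-k)(1+a)^2}k+4k(1-k)h^2+\frac4k\le\frac8k .
\end{equation}

\subsection{The lower bound}

Let $N_\pm$ be the number of sample points equal to $y_\pm$, and put
\[
T_n=\frac{N_++N_-}{kn}+\frac{N_+-N_-}{\sqrt{kn}} .
\]
For $(u,v)\in B$, formula \eqref{eq:dist} and the choice of $h$ give
\[
F_n(u,-v)-F_n(u,v)=\frac{4v}n\Bigl(3h(N_++N_-)+\frac2k(N_+-N_-)\Bigr)=\frac{8v}{\sqrt{kn}}\,T_n .
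\]
If $T_n<0$, no point of $B$ minimizes $F_n$, and so $d(b_n,\bs)\ge h$. By the law of large numbers and the central limit theorem, $T_n$ converges in law to $1+G$ with $G$ standard normal. Since $\mathbb P(G<-1)>0.15$, for all large $n$ we have
\[
\E\,d^2(b_n,\bs)\ge0.15\,h^2=\frac1{15\,k^3n}\ge\frac{\sigma^2}{120\,k^2n},
\]
where the last step uses \eqref{eq:sigma}. This proves Theorem~\ref{thm:sharp}.\qed

\end{document}
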